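\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Zp}{\mathbf Z_p}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\PP}{\mathbf P}
\newcommand{\BB}{\mathbf B}
\newcommand{\norm}[1]{\lVert #1\rVert}

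\title{$v$-complete Tate rings need not be sheafy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any complete nonarchimedean extension of $\Qp$, we exhibit a linear
action of $\Zp^{12}$ on the closed unit polydisc of dimension $35$ whose ring
of invariant functions is $v$-complete but not sheafy.  The sections of a
rational elliptic surface give invariants that violate the Artin--Rees lemma,
and their degrees grow slowly enough to obstruct gluing in every neighborhood
of the origin.  It follows that $v$-completeness is not preserved by rational
localization, and that the polydisc has no categorical quotient among adic
spaces.  The same ring occurs as the ring of functions on a smooth
quasi-compact rigid space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Hansen and Kedlaya call a complete Tate $\Qp$-algebra $S$ \emph{$v$-complete}
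if it is recovered from its diamond, in the sense that
\[
 S\longrightarrow\check S:=H^0\bigl(\Spd(S,S^\circ)_v,\cO\bigr)
\]
is an isomorphism~\cite{HansenKedlaya}.  Perfectoid rings are
$v$-complete~\cite[Theorem~8.7]{ScholzeDiamonds}.  Kedlaya and Liu proved that
an affinoid algebra over a complete extension of $\Qp$ is $v$-complete exactly
when it is seminormal~\cite[Theorem~8.2.3]{KedlayaLiu}.  Both kinds of rings are
sheafy.  By combining $v$-completeness with a boundedness condition on the
higher cohomology of $\cO^+$, Hansen and Kedlaya obtained a further class of
sheafy rings, the diamantine rings.  Graham, van Hoften, and Howe use
$v$-completeness and a strengthening of it to pass from sheaves on the $v$-site
to modules~\cite[Section~3]{GHH}.

These results leave open whether $v$-completeness by itself implies
sheafiness.  A $v$-complete ring is uniform, and stably uniform rings are
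sheafy~\cite[Theorem~7]{BuzzardVerberkmoes}.  The answer would therefore be
affirmative if $v$-completeness were preserved by rational localization.
Buzzard and Verberkmoes~\cite{BuzzardVerberkmoes} and Mihara~\cite{Mihara}
showed that the weaker condition of uniformity does not suffice.  We show that
$v$-completeness does not suffice either.  To our knowledge, no non-sheafy
$v$-complete ring was previously known.

Our example is a ring of invariants.  Hansen proved that sheafiness passes to
the invariants of a finite group of invertible
order~\cite[Theorem~1.2]{HansenQuotients}.  Fu and Sun showed, in
characteristic $p$ and with infinitely many variables, that a quotient by a
group of order $p$ can fail to be adic~\cite[Theorem~1.1]{FuSun}.  Over $\Qp$,
Hansen's theorem covers every finite group, and we use a compact abelian
$p$-adic Lie group acting linearly on finitely many variables.

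Throughout, $K$ is a complete nonarchimedean extension of $\Qp$, and
homomorphisms of topological $K$-algebras are continuous.

\begin{theorem}\label{thm:main}
For every prime $p$ there is a continuous representation
$G=\Zp^{12}\to\operatorname{GL}_{35}(\Zp)$ such that, for every $K$, the ring
\[
 A=K\langle T_1,\ldots,T_{35}\rangle^G
\]
is a $v$-complete normal domain with multiplicative norm, but is not sheafy.
In fact, let $\ell\geq0$, and suppose that the restriction map
\[
 A\longrightarrow A_\ell:=K\langle T_1/p^\ell,\ldots,T_{35}/p^\ell\rangle^G
\]
factors through a complete Tate $K$-algebra $S$.  Then every Huber pair
$(S,S^+)$ is non-sheafy and has a rational localization that is not uniform.
\end{theorem}

The second assertion shows that neither shrinking the space nor passing to
functions on its diamond repairs the failure.  Let $\BB$ be the closed unit
polydisc of dimension $35$, and let $o\in\Spa(A,A^\circ)$ be the image of its
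origin.  For an open subset $V$ of $\Spa(A,A^\circ)$, let $\check\cO(V)$ be the
topological ring of functions on the diamond of $V$.

\begin{corollary}[Localization and quotients]\label{cor:main}
With this notation, the following hold.
\begin{enumerate}
\item No rational neighborhood of $o$ has a sheafy ring of sections, and each
contains a rational subset whose ring of sections is not $v$-complete.
\item The space $\Spa(A,A^\circ)$, endowed with $\check\cO$, is not an adic
space.
\item The action of $G$ on $\BB$ has no categorical quotient in the category
of adic spaces over $K$.
\end{enumerate}
\end{corollary}

The representation is built as follows.  Nagata attached to nine points of the
plane an action of a six-dimensional vector group,
\[
 x_j\longmapsto x_j+a_jy_j,\qquad y_j\longmapsto y_j\qquad(1\leq j\leq9).
\]
Its ring of polynomial invariants is the Cox ring of the blow-up at those
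points~\cite{Nagata,Mukai}.  We use the base points of a cubic pencil with
infinite Mordell--Weil group, a case studied by Totaro~\cite{Totaro}.  We then
take two copies of the representation and identify their variables $y_9$.  The
two pencils generate ideals $I$ and $J$ of the invariant ring.  Sections of
large height give homogeneous invariants
\[
 z\in I^k\cap J^k,\qquad z\notin IJ,\qquad \deg z=O(k),
\]
with $k$ arbitrarily large.  A tube around the zero locus of $IJ$ is covered by
two rational subsets, on which $I$ and $J$ are respectively small.  The
elements $z$ tend to zero on both pieces without tending to zero on the tube.
The linear bound on the degree makes this survive restriction to any smaller
polydisc.  The device of excluding all affinoid charts at a fixed point, by
testing graded pieces of the invariants on a cofinal sequence of neighborhoods,
is due to Fu and Sun~\cite[Sections~2 and~4]{FuSun}.

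The polynomial invariants are not finitely generated, which is why Tate's
acyclicity theorem does not apply to $A$.  We have not tried to minimize the
dimension of the representation.

Section~\ref{sec:obstruction} converts a failure of the Artin--Rees lemma into
a failure of the sheaf axiom.  Section~\ref{sec:construction} defines the
representation, describes its invariants, and proves that they are
$v$-complete.  Section~\ref{sec:elliptic} constructs the elements $z$ and proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.  It ends with two
variants, in which a non-sheafy ring arises from a smooth rigid space or from a
single automorphism of a polydisc.

\section{An Artin--Rees obstruction to gluing}\label{sec:obstruction}

For ideals $I$ and $J$ of a noetherian ring, the Artin--Rees lemma gives
$I^k\cap J^k\subset IJ$ for large $k$.  Sheafy rings satisfy a quantitative
analogue.  We state its contrapositive for a homomorphism, so that it applies
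to all intermediate rings at once.

\begin{proposition}[Gluing obstruction]\label{prop:obstruction}
Let $\rho\colon A\to A'$ be a homomorphism of Banach $K$-algebras, let
$\cA\subset A$ be a bounded subring, and let $I,J$ be finitely generated ideals
of $\cA$.  Suppose that there are an integer $b\geq0$, positive integers
$k_n\to\infty$, and elements $z_n\in I^{k_n}\cap J^{k_n}$ with
\begin{equation}\label{eq:distance}
 \dist\bigl(\rho(z_n),\rho(IJ)A'\bigr)\geq|p|^{bk_n}.
\end{equation}
Let $(S,S^+)$ be a complete Tate--Huber pair over $K$ such that $\rho$ factors
through $S$.  Then $\Spa(S,S^+)$ has rational subsets $U=U_1\cup U_2$ for which
$\cO(U)$ is not uniform and the sequence
\begin{equation}\label{eq:cech}
 0\longrightarrow\cO(U)\longrightarrow\cO(U_1)\times\cO(U_2)
 \longrightarrow\cO(U_1\cap U_2)
\end{equation}
is not exact.
\end{proposition}

\begin{proof}
We use the same letters for elements of $A$ and their images.  Choose finite
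generating sets $\{f_i\}$ of $I$ and $\{g_j\}$ of $J$, put $M=b+1$, and define
\begin{align*}
 U&=\{|f_ig_j|\leq|p|^{2M}\text{ for all }i,j\},\\
 U_1&=U\cap\{|f_i|\leq|p|^M\text{ for all }i\},\\
 U_2&=U\cap\{|g_j|\leq|p|^M\text{ for all }j\}.
\end{align*}
A point at which some $|f_i|$ and some $|g_j|$ both exceed $|p|^M$ lies outside
$U$.  Hence $U=U_1\cup U_2$.

Put $\zeta_n=p^{-bk_n}z_n$.  In $\cO(U_1)$, the image of $\cA$ and the finitely
many power-bounded elements $f_i/p^M$ generate a bounded subring.  This subring
contains $p^{-Mk_n}z_n=p^{-k_n}\zeta_n$, because $z_n\in I^{k_n}$.  Therefore
$\zeta_n\to0$ in $\cO(U_1)$.  By symmetry, $\zeta_n\to0$ in $\cO(U_2)$.

The ring $\cO(U)$ is the quotient of $S\langle T_{ij}\rangle$ by the closure of
the ideal generated by the elements $p^{2M}T_{ij}-f_ig_j$.  Sending every
$T_{ij}$ to zero thus gives a continuous homomorphism
\[
 \cO(U)\longrightarrow A'\big/\,\overline{\rho(IJ)A'}.
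\]
By \eqref{eq:distance}, the image of $\zeta_n$ has quotient norm at least one.
So $\zeta_n$ does not tend to zero in $\cO(U)$.

The spectral seminorm of $\zeta_n$ on $U$ is the larger of its spectral
seminorms on $U_1$ and $U_2$, and this does tend to zero.  Thus $\cO(U)$ is not
uniform.  If \eqref{eq:cech} were exact, the restriction map on $\cO(U)$ would
be injective with closed image.  The open mapping theorem would make it a
topological embedding, and we would get $\zeta_n\to0$ in $\cO(U)$.
\end{proof}

\section{The $v$-complete ring of invariants}\label{sec:construction}

An element of $\check S$ is a compatible family of elements of the perfectoid
pairs that receive a map from $(S,S^\circ)$.  Perfectoid rings are uniform, so
such a family is determined by its values at the \emph{geometric points} of
$S$, that is, the continuous maps $S\to\Omega$ to complete algebraically closed
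nonarchimedean fields.  The norm on $\check S$ is the supremum of the absolute
values at these points.

\begin{lemma}[Invariants are $v$-complete]\label{lem:v-complete}
Let $R$ be a Tate algebra over $K$ in finitely many variables, and let $G$ be a
group acting on $R$ by isometric $K$-algebra automorphisms.  Then $S=R^G$ is a
$v$-complete normal domain with multiplicative norm.
\end{lemma}

\begin{proof}
The subring $S$ is closed and inherits the multiplicative Gauss norm.  It is
normal because $R$ is normal and $S=R\cap\operatorname{Frac}(S)$.

The theorem of Kedlaya and Liu gives $\check R=R$
\cite[Theorem~8.2.3]{KedlayaLiu}; see also
\cite[Proposition~10.2.3]{ScholzeWeinstein}.  Pullback of functions is
therefore a map $\check S\to\check R^G=S$.  It is a left inverse of the
isometry $S\to\check S$, so it suffices to show that it is injective.

There is a filtered system of finite \'etale $S$-algebras $S_i$, each of
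constant positive rank, such that the completion $\widetilde S$ of
$\varinjlim S_i$ for the spectral seminorm is
perfectoid~\cite[Lemma~15.3]{ScholzeDiamonds}.  Put $R_i=S_i\otimes_SR$, and let
$\widetilde R$ be the corresponding completion of $\varinjlim R_i$.  Let
$h\in S_i$ have characteristic polynomial $X^r+c_1X^{r-1}+\cdots+c_r$ over $S$.
The values of $h$ above a geometric point of $S$ are the roots of the
specialized polynomial.  Hence
\[
 |h|_{\mathrm{sp}}=\max_{1\leq j\leq r}\norm{c_j}^{1/j}.
\]
The same formula computes the spectral seminorm of $h$ in $R_i$, and $S\to R$
is isometric.  It follows that $\widetilde S\to\widetilde R$ is isometric.

Suppose that $\phi\in\check S$ pulls back to zero in $\check R$, and let
$\widetilde\phi\in\widetilde S$ be its value on $\widetilde S$.  The image of
$\widetilde\phi$ in the uniform ring $\widetilde R$ vanishes at every geometric
point, since such a point restricts to one of $R$.  This image is thus zero,
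and so $\widetilde\phi=0$.  Every geometric point of $S$ extends to
$\widetilde S$, whence $\phi=0$.
\end{proof}

\begin{definition}[The cubic pencil]\label{def:pencil}
Let $C\subset\PP^2_{\Qp}$ be the elliptic curve
\[
 \eta^2+\eta=\xi^3-\xi^2\quad(p\neq11),\qquad
 \eta^2+\eta=\xi^3-\xi\quad(p=11).
\]
The discriminants are $-11$ and $37$, so the homogeneous equation $f$ of $C$
has smooth reduction.  Put
\[
 P_7=[0:0:1],\qquad P_8=[1:0:1],\qquad P_9=[0:1:0].
\]
The point $P_9$ is the origin of $C$.  Choose $P_1,\ldots,P_6\in C(\Qp)$ so
that the nine points are distinct, $P_1$ has infinite order, and
$P_1+\cdots+P_9=0$.  This is possible because $C(\Qp)$ contains a copy of
$\Zp$: once $P_1,\ldots,P_4$ are chosen, $P_5$ determines $P_6$, and only
finitely many choices of $P_5$ are excluded.

The divisor $\sum P_j$ is cut out on $C$ by a cubic.  The cubic forms over
$\Zp$ vanishing at the nine points therefore form a saturated submodule of rank
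two.  Extend $f$ to a basis $f,g$ of it.

Let $Y$ be the blow-up of $\PP^2_{\Qp}$ at the nine points, with line class $H$
and exceptional curves $E_1,\ldots,E_9$.  Put $F=3H-\sum E_j=-K_Y$ and
$\Delta=E_9$.  For a class $D=dH-\sum m_jE_j$, we identify
$\Gamma(D)=H^0(Y,D)$ with the space of ternary forms of degree $d$ having
multiplicity at least $m_j$ at each $P_j$.  Forms carry the Gauss norm.
\end{definition}

\begin{definition}[The linear action]\label{def:action}
Let $w_j\in\Zp^3$ be a primitive vector representing $P_j$.  Since
$w_7,w_8,w_9$ form a basis, the module
\[
 N=\Bigl\{a\in\Zp^9:\sum a_jw_j=0\Bigr\}
\]
is a direct summand of rank six.  Take the $35$ variables
\[
 x_1,\ldots,x_9,\quad x_1',\ldots,x_9',\quad
 y_1,\ldots,y_8,\quad y_1',\ldots,y_8',\quad y_9,
\]
and set $y_9'=y_9$.  We write $y$ for the list of the last $17$ variables.  Let
$(a,a')\in G=N\times N\simeq\Zp^{12}$ fix $y$ and act by
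\begin{equation}\label{eq:action}
 x_j\longmapsto x_j+a_jy_j,\qquad x_j'\longmapsto x_j'+a_j'y_j'.
\end{equation}
Let $\BB_\ell$ be the closed polydisc of radius $|p|^\ell$ in these variables,
with ring of functions $R_\ell$ and Gauss norm $\norm{\cdot}_\ell$.  Put
\[
 \cA=\Zp[x,x',y]^G,\qquad A_\ell=R_\ell^G,\qquad A=A_0.
\]
\end{definition}

Assign to a monomial the \emph{multidegree} $(d,d',e)$, where $d$ and $d'$ are
its degrees in $x$ and $x'$, and $y^e$ is the result of substituting $y_j$ for
$x_j$ and $y_j'$ for $x_j'$.  Its total degree is the sum of the entries of $e$.
Define two triples of Laurent polynomials by
\[
 u=\sum_{j=1}^9\frac{x_j}{y_j}\,w_j,\qquad
 u'=\sum_{j=1}^9\frac{x_j'}{y_j'}\,w_j.
\]
The next lemma adapts the calculation of Nagata and Mukai~\cite{Nagata,Mukai}
to the shared variable $y_9$.  Doran and Giansiracusa~\cite{DoranGiansiracusa}
treat general arrangements of linear subspaces in a similar way.

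\begin{lemma}[The graded pieces]\label{lem:pieces}
The polynomial invariants over $K$ of multidegree $(d,d',e)$ are the elements
$\Phi(u,u')y^e$, where $\Phi$ is a form of bidegree $(d,d')$ satisfying
\begin{equation}\label{eq:conditions}
\begin{gathered}
 \mult_{P_j\times\PP^2}\Phi\geq d-e_j,\qquad
 \mult_{\PP^2\times P_j}\Phi\geq d'-e_j'\qquad(1\leq j\leq8),\\
 \mult_{(P_9,P_9)}\Phi\geq d+d'-e_9.
\end{gathered}
\end{equation}
One has $\norm{\Phi(u,u')y^e}_0=\norm\Phi$.  For each $\ell$, the ring $A_\ell$
is the completed orthogonal direct sum of these spaces.
\end{lemma}

\begin{proof}
After $y$ is inverted, $G$ acts on the coordinates $x_j/y_j$ and $x_j'/y_j'$ by
translations.  The six entries of $u$ and $u'$ extend to a $\Zp$-basis of the
linear forms in these coordinates.  The group fixes these six and translates
the other twelve by arbitrary elements of $\Zp^{12}$.  Hence
\[
 K[x,x',y^{\pm1}]^G=K[u,u',y^{\pm1}],
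\]
and the Gauss norms in the two sets of coordinates agree.  This ring is graded
by multidegree, with homogeneous elements $\Phi(u,u')y^e$.

Such an element is a polynomial exactly when it has no pole along any of the
variables $y$.  Fix $j$, and write
\[
 u=v+sw_j,\qquad u'=v'+s'w_j,\qquad s=x_j/y_j,\quad s'=x_j'/y_j'.
\]
No eight of the points are collinear, so $s$, $s'$, and the entries of $v,v'$
are algebraically independent.  Let $\Phi\neq0$.  If $j\leq8$, the order of the
pole of $\Phi(u,u')$ along $y_j$ is its degree in $s$, namely
$d-\mult_{P_j\times\PP^2}\Phi$.  The case of $y_j'$ is symmetric.  If $j=9$, the
order is the total degree in $(s,s')$, namely $d+d'-\mult_{(P_9,P_9)}\Phi$.
This gives \eqref{eq:conditions}.

The action preserves total degree, so the polynomial invariants are dense in
$A_\ell$.  Different multidegrees involve disjoint sets of monomials, which
gives orthogonality.
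\end{proof}

For $D=dH-\sum m_jE_j$ and $\varphi\in\Gamma(D)$, put
\[
 y^D=\prod_{j=1}^9y_j^{\,d-m_j},\qquad [\varphi]_D=\varphi(u)\,y^D.
\]
Define $y'^D$ and $[\varphi]_D'$ in the same way with primed variables.  By
Lemma~\ref{lem:pieces}, both $[\varphi]_D$ and $[\varphi]_D'$ are polynomial
invariants of Gauss norm $\norm\varphi$.  Their total degree is
\begin{equation}\label{eq:degree}
 9d-\sum m_j=6\,D\cdot H+D\cdot F.
\end{equation}
Both brackets satisfy
\begin{equation}\label{eq:brackets}
 [\varphi\psi]_{D_1+D_2}=[\varphi]_{D_1}[\psi]_{D_2},\qquad
 [\varphi]_{D+\Delta}=y_9[\varphi]_D.
\end{equation}

\begin{lemma}\label{lem:vanishing}
Let $D=dH-\sum m_jE_j$, and suppose that $\Gamma(D-\Delta)=0$.  Then every
polynomial invariant of the form $\Phi(u,u')\,y^Dy'^{D-\Delta}$, with $\Phi$ of
bidegree $(d,d)$, is zero.
\end{lemma}

\begin{proof}
Let $\Theta$ be the space of forms of degree $d$ over $K$ with multiplicity at
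least $m_j$ at $P_j$ for $j\leq8$.  The exponent of $y_9$ in
$y^Dy'^{D-\Delta}$ is $2d-2m_9-1$.  The conditions \eqref{eq:conditions}
therefore read
\[
 \Phi\in\Theta\otimes_K\Theta,\qquad \mult_{(P_9,P_9)}\Phi\geq2m_9+1.
\]
By hypothesis, no nonzero element of $\Theta$ has multiplicity greater than
$m_9$ at $P_9$.  If $m_9<0$, this says that $\Theta=0$.  Otherwise $\Theta$
embeds in the space of jets of order $m_9$ at $P_9$, and $\Theta\otimes\Theta$
embeds in the tensor square of that space.  The tensor square records only
Taylor coefficients of total order at most $2m_9$.  These all vanish for
$\Phi$, so $\Phi=0$.
\end{proof}

\section{Sections of large height and the non-sheafy ring}\label{sec:elliptic}

The function $t=g/f$ defines an elliptic fibration $\pi\colon Y\to\PP^1$ with
fiber class $F$.  Its fiber $F_\infty$ at infinity is the strict transform of
$C$.  Each $E_j$ is a section, and we take $\Delta$ as the zero section.  The
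section $E_1$ has infinite order, since it specializes to $P_1$ on $F_\infty$.

The equality $K_Y=-F$ shows that every section has self-intersection $-1$ and
that no fiber contains a $(-1)$-curve.  Thus $Y$ is the minimal regular model
of its generic fiber, and translation by any section extends to an automorphism
of $Y$ over $\PP^1$~\cite[Section~9.3]{Liu}.  For a divisor $Z$ on $Y$, write
$L(Z)$ for the space of rational functions with poles bounded by $Z$.

We give $\Qp(Y)$ the Gauss norm
$\norm{\varphi/\psi}=\norm\varphi/\norm\psi$, where $\varphi$ and $\psi$ are
forms of equal degree.

\begin{lemma}[Translations and the Gauss norm]\label{lem:norm}
This norm restricts to the usual Gauss norm on $\Qp(t)$ and is invariant under
translation by every section.  If $h_1,h_2$ is a $\Qp(t)$-basis of the
functions on the generic fiber with poles bounded by $2\Delta$, then there is a
constant $\gamma>0$ such that
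\[
 \norm{r_1h_1+r_2h_2}\geq\gamma\max\{\norm{r_1},\norm{r_2}\}
 \qquad(r_1,r_2\in\Qp(t)).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\Zp[t]_{(p)}$ be the valuation ring of the Gauss norm on $\Qp(t)$,
and let $\mathcal E\subset\PP^2_\Lambda$ be the cubic $g=tf$.  The reductions
$\bar f,\bar g$ are linearly independent and $\bar f$ is smooth.  Hence they
are coprime, and the generic member of their pencil is smooth.  So $\mathcal E$
is an elliptic curve over $\Lambda$ with origin $P_9$, and its function field
is $\Qp(Y)$.

The generic point of the special fiber of $\mathcal E$ maps to the generic
point of $\PP^2_{\mathbf F_p}\subset\PP^2_{\Zp}$.  The local rings at these two
points are discrete valuation rings with the same fraction field, and the first
dominates the second.  They are therefore equal.  The second is the valuation
ring of the Gauss norm on $\Qp(Y)$, and the first dominates $\Lambda$.  This
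identifies the restriction of the norm to $\Qp(t)$.

A section of $\pi$ gives a point of $\mathcal E(\Lambda)$ by properness.
Translation by this point is an automorphism of $\mathcal E$ over $\Lambda$, so
it preserves the local ring just described, and hence the norm.

Finally, let $h$ be a Weierstrass coordinate on $\mathcal E/\Lambda$ with a
double pole at the origin.  Its reduction does not lie in $\mathbf F_p(t)$.
Thus $\norm{r_1+r_2h}=\max\{\norm{r_1},\norm{r_2}\}$.  The basis $h_1,h_2$
differs from $1,h$ by a fixed invertible matrix over $\Qp(t)$, which gives
$\gamma$.
\end{proof}

The next lemma supplies forms that are deeply divisible by the pencil.  The
divisibility disappears entirely once the cofactors are required to vanish on
$\Delta$.

\begin{lemma}\label{lem:divisible}
There are an integer $c\geq0$ and a constant $\gamma>0$ with the following
property.  For arbitrarily large integers $k$, there are a class $D$ on $Y$ and
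a form $\kappa\in\Gamma(D-\Delta)$ such that:
\begin{enumerate}
\item $\Gamma(D-F-\Delta)=0$;
\item $D\cdot F=2$ and $D\cdot H\leq11k$;
\item $\gamma\leq\norm\kappa\leq1$;
\item $\kappa=Q_1(f,g)\beta_1+Q_2(f,g)\beta_2$, where $Q_i$ is a binary form
over $\Zp$ of degree $n_i\geq k-c$, possibly zero, and
$\beta_i\in\Gamma(D-n_iF)$ has norm one.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\pi_*\cO_Y(2\Delta)$ is locally free of rank two on $\PP^1$, so it
splits as $\cO(-j_1)\oplus\cO(-j_2)$.  There are accordingly functions
$h_1,h_2$, independent over $\Qp(t)$, such that for every integer $j$,
\begin{equation}\label{eq:splitting}
 L(2\Delta+jF_\infty)
 =\{r_1h_1+r_2h_2: r_i\in\Qp[t],\ \deg r_i\leq j-j_i\}.
\end{equation}
Scale them to have norm one.  Put $c=\max\{0,j_1,j_2\}$, and take $\gamma$ from
Lemma~\ref{lem:norm}.

Let $P$ be a section of class $dH-\sum m_jE_j$ with $d>0$.  The equations
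$P\cdot F=1$ and $P^2=-1$ say that $\sum m_j=3d-1$ and $\sum m_j^2=d^2+1$.
Consequently
\begin{equation}\label{eq:balanced}
 \sum_{j=1}^9\Bigl(m_j-\frac d3\Bigr)^2=1+\frac{2d}3.
\end{equation}
Only finitely many classes of sections occur for each $d$, and a curve of
negative self-intersection is determined by its class.  There are infinitely
many sections, so $d$ can be taken arbitrarily large.  For large $d$, equation
\eqref{eq:balanced} gives $P\cdot\Delta=m_9\geq d/4$.

The sheaf $\pi_*\cO_Y(2P-\Delta)$ is a line bundle.  Hence there is a least
integer $k$ for which $\Gamma(2P-\Delta+kF)\neq0$.  Put $D=2P+kF$, and choose a
nonzero $\kappa\in\Gamma(D-\Delta)$.  Then (1) holds by minimality.

Let $Z\in|D-\Delta|$ be the divisor of $\kappa$.  If $P$ were a component of
$Z$, then $Z-P$ would be vertical, since $Z\cdot F=1$.  The divisor $P-\Delta$
would then be principal on the generic fiber, although $P\neq\Delta$.  Therefore
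\[
 0\leq Z\cdot P=-2-m_9+k.
\]
For large $d$ we obtain $k\geq d/4$.  Thus $k$ is arbitrarily large, and
$D\cdot H=2d+3k\leq11k$.  This proves (2), and allows us to assume $k>c$.

Let $\sigma\in\Gamma(P)$ be a form of norm one with divisor $P$.  Let $\tau$ be
translation by $-P$, so that $\tau^*\Delta=P$ and $\tau^*t=t$.  By
Lemma~\ref{lem:norm}, the map
\[
 L(2\Delta+jF_\infty)\longrightarrow\Gamma(2P+jF),\qquad
 h\longmapsto\sigma^2f^j\tau^*h,
\]
is an isometric isomorphism for each $j$.  Regard $\kappa$ as an element of
$\Gamma(D)$.  By \eqref{eq:splitting},
\[
 \kappa=\sigma^2f^k\,\tau^*(r_1h_1+r_2h_2),\qquad \deg r_i\leq n_i:=k-j_i.
\]
Rescale $\kappa$ so that $\max\{\norm{r_1},\norm{r_2}\}=1$.  Then
Lemma~\ref{lem:norm} gives (3).  Assertion (4) holds with
\[
 Q_i(f,g)=f^{n_i}r_i(g/f),\qquad \beta_i=\sigma^2f^{j_i}\tau^*h_i.\qedhere
\]
\end{proof}

Consider the two ideals
\[
 I=\bigl([f]_F,[g]_F\bigr),\qquad J=\bigl([f]_F',[g]_F'\bigr)
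\]
of the bounded subring $\cA\subset A$.

\begin{proposition}\label{prop:artin-rees}
For $k,D,\kappa$ as in Lemma~\ref{lem:divisible}, put
$z=[\kappa]_D\,[\kappa]_{D-\Delta}'$.  Then $z\in I^{k-c}\cap J^{k-c}$, and for
every $\ell\geq0$ its distance from $IJA_\ell$ in $A_\ell$ satisfies
\[
 \dist(z,IJA_\ell)\geq\gamma^2|p|^{\ell(132k+3)}.
\]
\end{proposition}

\begin{proof}
A bracket of a form of norm at most one belongs to $\cA$.  By
Lemma~\ref{lem:divisible}(4) and \eqref{eq:brackets},
\[
 [\kappa]_D=\sum_{i=1}^2Q_i\bigl([f]_F,[g]_F\bigr)[\beta_i]_{D-n_iF}
 \in I^{k-c}.
\]
In the same way, $[\kappa]_D'\in J^{k-c}$.  Because the two copies of the
representation share $y_9$, we have
\[
 z=[\kappa]_D\,[\kappa]_{D-\Delta}'
  =y_9\,[\kappa]_{D-\Delta}\,[\kappa]_{D-\Delta}'
  =[\kappa]_{D-\Delta}\,[\kappa]_D'.
\]
The first expression lies in $I^{k-c}$ and the last lies in $J^{k-c}$.

Let $\Pi$ be the projection of $A_\ell$ onto the graded piece containing $z$.
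It has norm at most one by Lemma~\ref{lem:pieces}.  The four products that
generate $IJ$ have a common multidegree.  If $\omega$ is one of them and
$h\in A_\ell$, then $\Pi(\omega h)$ is $\omega$ times a homogeneous component
of $h$.  That component has the form
\[
 \Phi(u,u')\,y^{D-F}y'^{D-F-\Delta},
\]
with $\Phi$ of degree $(D-F)\cdot H$ in each of $u$ and $u'$.  It vanishes by
Lemma~\ref{lem:divisible}(1) and Lemma~\ref{lem:vanishing}, applied to $D-F$.
Thus $\Pi$ kills $IJA_\ell$, and
\[
 \dist(z,IJA_\ell)\geq\norm z_\ell=|p|^{\ell\deg z}\norm\kappa^2.
\]
By \eqref{eq:degree} and Lemma~\ref{lem:divisible}(2), we have
$\deg z=12\,D\cdot H+3\leq132k+3$.  Together with $\norm\kappa\geq\gamma$, this
gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the representation of Definition~\ref{def:action}.  By
Lemma~\ref{lem:v-complete}, the ring $A$ is a $v$-complete normal domain with
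multiplicative norm.

Fix $\ell\geq0$.  Proposition~\ref{prop:artin-rees} provides positive integers
$k_n\to\infty$ and elements $z_n\in I^{k_n}\cap J^{k_n}$ with
\[
 \dist(z_n,IJA_\ell)\geq\gamma^2|p|^{\ell(132(k_n+c)+3)}.
\]
For large $n$, the right side is at least $|p|^{bk_n}$ with $b=132\ell+1$.
Proposition~\ref{prop:obstruction}, applied to $A\to A_\ell$, now proves the
assertion about $S$.  Taking $S=A$ shows that $A$ is not sheafy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every open neighborhood of the origin in $\BB$ contains $\BB_\ell$ for large
$\ell$.

(1) Let $V$ be a rational neighborhood of $o$, and choose $\ell$ so that
$\BB_\ell$ maps into $V$.  The induced map $\cO(V)\to R_\ell$ is the unique
continuous extension of $A\to R_\ell$, so it takes values in $A_\ell$.
Theorem~\ref{thm:main} applies to $S=\cO(V)$.  The non-uniform rational
localization that it provides cannot be $v$-complete.

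(2) Suppose that an open neighborhood $V$ of $o$ is an affinoid adic space for
$\check\cO$.  Then $S=\check\cO(V)$ is a sheafy complete Tate $K$-algebra.  If
$\BB_\ell$ maps into $V$, pullback of functions gives a factorization
\[
 A\longrightarrow S\longrightarrow\check R_\ell^{\,G}=A_\ell,
\]
which Theorem~\ref{thm:main} forbids.

(3) Suppose that $q\colon\BB\to Z$ is universal among $G$-invariant morphisms
to adic spaces over $K$.  Morphisms to the affine line show that
$q^*\colon\cO(Z)\to A$ is bijective.  We check that its inverse is continuous.

Let $B=K\langle X_1,X_2,\ldots\rangle$ be the Tate algebra in countably many
variables.  For a perfectoid field $L$ over $K$, the ring
$B\widehat\otimes_KL$ is a topological module summand of the perfectoid ring
obtained by adjoining all $p$-power roots of the $X_i$ and completing.  It is
thus sousperfectoid, and so stably
uniform~\cite[Proposition~6.3.4]{ScholzeWeinstein}.  Each rational localization
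of $B$ embeds topologically in its base change to $L$.  Hence $B$ is stably
uniform, and $\Spa(B,B^\circ)$ is an adic
space~\cite[Theorem~7]{BuzzardVerberkmoes}.

Sending the $X_i$ to a homogeneous $\Zp$-basis of $\cA$ defines a surjection
$B\to A$, which is open by the open mapping theorem.  By the universal property
of $q$, it factors as a continuous map $B\to\cO(Z)$ followed by $q^*$.  So the
inverse of $q^*$ is continuous.

Now take an affinoid neighborhood $\Spa(S,S^+)$ of $q(0)$.  It contains
$q(\BB_\ell)$ for large $\ell$.  The restriction map $A\to A_\ell$ then factors
through the sheafy ring $S$, contrary to Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[Extension of the ground field]
A homogeneous $\Zp$-basis of $\cA$ is an orthonormal basis of $A$ for every
$K$.  For a complete extension $L/K$, the ring $A\widehat\otimes_KL$ is
therefore the ring of invariants over $L$.  In particular, it is again normal,
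$v$-complete, and non-sheafy.
\end{remark}

\subsection*{Two further realizations}

The ring $A$ can be obtained from classical rigid geometry without any group
action.

\begin{proposition}[Functions on a smooth rigid space]\label{prop:smooth}
There is a smooth, connected, separated, quasi-compact rigid space $X$ of
dimension $23$ over $K$, with a smooth formal model, such that $\cO(X)\simeq A$.
In particular, $\cO(X)$ is not sheafy.
\end{proposition}

\begin{proof}
For each variable $\epsilon$ in the list $y$, let $\cA_\epsilon$ be obtained
from $\cA$ by inverting the other sixteen.  Choose linear coordinates
$v_0,v_1,v_2$ on $\Zp^3$ in which $w_j=(1,0,0)$, where $j$ is the index of
$\epsilon$.  Write $v_i$ and $v_i'$ also for the coordinates of $u$ and $u'$.
The computation of poles in Lemma~\ref{lem:pieces} shows that $\cA_\epsilon$ is
a polynomial ring over the Laurent polynomial ring, with coefficients in $\Zp$,
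on the sixteen inverted variables.  Its polynomial generators are
\begin{align*}
 &\epsilon,\ \epsilon v_0,\ v_1,\ v_2,\ v_0',\ v_1',\ v_2'
   &&\text{if }\epsilon=y_j\text{ with }j\leq8,\\
 &\epsilon,\ \epsilon v_0,\ v_1,\ v_2,\ \epsilon v_0',\ v_1',\ v_2'
   &&\text{if }\epsilon=y_9,
\end{align*}
and symmetrically if $\epsilon=y_j'$ with $j\leq8$.

The union of the open subschemes $\Spec\cA_\epsilon\subset\Spec\cA$ is thus
separated, of finite type, and smooth of relative dimension $23$ over $\Zp$.
Any two distinct charts meet in $\Spec\Zp[u,u',y^{\pm1}]$.  Let $X$ be the
generic fiber of the $p$-adic completion of this scheme over $K^\circ$.

The functions on the chart of $X$ indexed by $\epsilon$ are the series in
$K\langle u,u',y^{\pm1}\rangle$ whose homogeneous components all lie in
$\cA_\epsilon\otimes K$.  The ring $\cO(X)$ is the intersection of these closed
subrings.  In each multidegree, the intersection of the $\cA_\epsilon\otimes K$
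consists of the invariants with no pole along any $\epsilon$.  These are the
polynomial invariants, so Lemma~\ref{lem:pieces} identifies $\cO(X)$
isometrically with $A$.  As $A$ is a domain, $X$ is connected.
\end{proof}

If the action is allowed to be quadratic, the group can be taken to be $\Zp$.

\begin{proposition}[A single automorphism]\label{prop:rank-one}
The closed unit polydisc of dimension $47$ has a triangular automorphism of
degree two, generating a continuous action of $\Zp$, whose ring of invariant
functions is $v$-complete but not sheafy.
\end{proposition}

\begin{proof}
Let $\nu_1,\ldots,\nu_{12}$ be a basis of $G$, and introduce variables
$s=(s_1,\ldots,s_{12})$.  Define $\alpha$ by fixing $s$ and $y$ and applying
\eqref{eq:action} with $(a,a')=\sum s_i\nu_i$.  For $n\in\Zp$, the power
$\alpha^n$ is given by $(a,a')=n\sum s_i\nu_i$.  The ring $S$ of
$\alpha$-invariants contains $A$, and it is $v$-complete by
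Lemma~\ref{lem:v-complete}.

Let $\phi\in S$, and let $\phi_0$ be its restriction to $s=0$.  Each
coefficient of $\alpha^n\phi-\phi$ is a polynomial in $n$ that vanishes on
$\Zp$.  Hence $\alpha^n\phi=\phi$ holds with $n$ as an indeterminate.
Collecting the terms whose degree in $n$ equals their degree in $s$ gives
$\alpha^n\phi_0=\phi_0$.  Specializing $n=1$ and $s\in\Zp^{12}$ shows that
$\phi_0\in A$.  The identity map of $A$ therefore factors through $S$, and
Theorem~\ref{thm:main} with $\ell=0$ shows that $S$ is not sheafy.
\end{proof}

\end{document}
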